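\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\Sp}{\mathbb{S}^m_+}
\newcommand{\Lp}{\mathbb{L}^m_+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hL}{\widehat L}
\newcommand{\hS}{\widehat\Sigma}

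\title{Sharp finite sample bounds for entropic covariance models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An entropic covariance model restricts a transformation of an $m\times m$ covariance matrix, such as its inverse or its logarithm, to an affine space of dimension $d$. Zwiernik proved that the associated Bregman estimator has error of order $\sqrt{d\log d/n}$ for Gaussian data. For the inverse and the logarithm his bound requires $n\gtrsim d\log d$. We analyze the estimator in a much wider range, which includes $n\ll d$. The answer involves a second parameter $v\le\min\{d,m\}$, which for a graphical model is comparable to the maximal degree. Once $n\gtrsim\min\{d,m,v\log m\}$, the Frobenius error is of order at most $\sqrt{d/n}+dv/n^2$ and the error in Bregman divergence is of order at most $d/n$. We also bound the operator norm error and the remainder in the linear expansion. Examples show that the Frobenius bound and the remainder bound cannot be improved. In particular, the Gaussian maximum likelihood estimator attains the parametric rate in every linear concentration model when $n\gtrsim m^{4/3}$, and the exponent $4/3$ is optimal.
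\end{abstract}

\section{Introduction}

Many covariance models are linear after a change of variables. The linear restrictions may concern the covariance matrix $\Sigma$ itself \cite{anderson}, its inverse \cite{dempster}, or its logarithm \cite{chiu}. Zwiernik \cite{Z} unified these cases by requiring that $L=\nabla F(\Sigma)$ lie in an affine space $\cL$, where $F$ is a convex function on positive definite matrices. He proposed to fit such an \emph{entropic covariance model} by minimizing the Bregman divergence from the sample covariance matrix $S_n$. This is a convex problem. For restrictions on $\Sigma^{-1}$ it gives the Gaussian maximum likelihood estimator (MLE).

The main finite sample result of \cite{Z} is its Theorem~4.6. Let $d=\dim\cL$, let the data be $N(0,\Sigma_0)$, and let $L_0=\nabla F(\Sigma_0)\in\cL$. If $n\ge8\log(2d/\delta)$, then with probability at least $1-\delta$ the estimator satisfies
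\begin{equation}\label{eq:old}
\|\hL-L_0\|_F\;\le\;\epsilon\;=\;\frac{4\|\Sigma_0\|}{\mu}\sqrt{\frac{2d}{n}\log\frac{2d}{\delta}},
\end{equation}
provided that the population loss is $\mu$-strongly convex on the Frobenius ball of radius $\epsilon$ around $L_0$. With the values of $\mu$ found in \cite{Z} for the inverse and the logarithm, the product $\mu\epsilon$ stays bounded. So \eqref{eq:old} applies to these models only if $n\gtrsim d\log d$. The logarithm is easy to remove by bounding the score in the Euclidean norm. The restriction $n\gtrsim d$ is more serious. A dense model has $d\asymp m^2$, although $S_n$ is accurate in operator norm as soon as $n\gg m$.

\medskip
\noindent\textbf{Aims of this paper:} We address two questions.
\begin{enumerate}
\item[(i)] How accurate is the Bregman estimator when the model has more parameters than there are observations?
\item[(ii)] Which sample sizes are needed, for an arbitrary subspace, before the classical conclusions hold?
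\end{enumerate}

\noindent\textbf{The main result (informal):} Let $A_1,\dots,A_d$ be an orthonormal basis of the linear space parallel to $\cL$, and put $v=\max\{1,\|\sum_kA_k^2\|\}$. Suppose that the spectrum of $\Sigma_0$ stays in a fixed compact subset of $(0,\infty)$. For all the standard transformations, and for $n\gtrsim\min\{d,m,v\log m\}$, Theorem~\ref{th:main} gives
\begin{equation}\label{eq:new}
\|\hL-L_0\|_F\;=\;O_P\Big(\sqrt{\frac dn}+\frac{dv}{n^2}\Big).
\end{equation}
The second term is not an artifact of the proof. Theorem~\ref{th:lower} constructs linear spaces in which it is attained, for the inverse, the logarithm and every other sufficiently smooth spectral transformation that diverges at the boundary. Table~\ref{tab:1} lists the resulting sample sizes. Compared with \eqref{eq:old}, we need a local smoothness assumption on $F$, which holds in all the examples of \cite{Z} with a strictly convex $F$, and our constants are not explicit.

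\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
Conclusion & General model & $d\asymp m^2$ & Bounded degree graph\\ \hline
Existence, divergence $O_P(d/n)$ & $n\gtrsim\min\{d,m,v\log m\}$ & $m$ & $\log m$\\
Frobenius error $O_P(\sqrt{d/n})$ & $n\gtrsim(dv^2)^{1/3}$ & $m^{4/3}$ & $m^{1/3}$\\
Operator norm consistency & $n\gg(dv)^{1/2}$ & $m^{3/2}$ & $m^{1/2}$\\
Gaussian limit of linear functionals & $n\gg dv$ & $m^3$ & $m$\\ \hline
\end{tabular}
\caption{Sufficient sample sizes for essentially smooth $F$. The condition in the first row is assumed throughout, with $\gg$ in the third row. The last three conditions are sharp over linear spaces with given orders of $d$ and $v$.}\label{tab:1}
\end{table}

\noindent\textbf{Earlier work:} General results on exponential families and convex $M$-estimators need a sample size of order at least $d$ \cite{portnoy,spokoiny,OB}, and Portnoy's condition for Gaussian limits of linear functionals is $n\gg d^2$. The Frobenius bounds for sparse precision matrices in \cite{rothman,zhou} likewise assume that the bound itself is small. Ravikumar et al.\ \cite{ravikumar} allow $n\ll d$ for sparse graphs, under incoherence and $\ell_\infty$ conditions on $\Sigma_0$ and the inverse Hessian. Where those conditions hold, their operator norm bounds can be better than ours. We assume none of them.

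Two other lines of work are close in spirit. For Kronecker product models, Franks et al.\ \cite{franks} and He and Cheng \cite{HC} obtain nearly optimal sample sizes. The latter localize the MLE in operator norm, using an orthogonal symmetry to eliminate its bias. A general subspace has no such symmetry. Under sign constraints on $\Sigma^{-1}$, Soloff, Guntuboyina and Jordan \cite{soloff} showed that the MLE can be optimal in symmetrized Stein loss and yet inconsistent in operator norm. We find a similar separation under linear constraints and locate it exactly.

\medskip
\noindent\textbf{Method of proof:} As in the classical theory of convex $M$-estimators \cite{niemiro}, we compare $\hL$ with its linearization. We do not try to confine $\hL$ to a region where the loss is strongly convex, because in general it leaves every such region. Only the linearization has to be small, and only in operator norm. Fenchel's inequality then controls $\hL$ wherever it lies.

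\medskip
Section~\ref{sec:defs} fixes the notation and assumptions, and Section~\ref{sec:lin} proves the deterministic comparison. The statistical bounds are in Section~\ref{sec:stat} and the lower bounds in Section~\ref{sec:sharp}. Section~\ref{sec:disc} lists questions that remain open. The longer proofs are in the appendices.

\section{Preliminaries and definitions}\label{sec:defs}

We write $\Sm$ for the symmetric $m\times m$ matrices, with $\ip AB=\tr(AB)$, and $\Sp$ for the positive definite ones. The operator, Frobenius and Schatten norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$. Note that $\|A\|_4^2\le\|A\|\,\|A\|_F$.

\subsection{Entropic models and the Bregman estimator}

Following \cite{Z}, let $\cE^m$ consist of the lower semicontinuous convex functions $F:\Sm\to\R\cup\{+\infty\}$ whose domain has interior $\Sp$ and which are strictly convex and continuously differentiable there. Put $\Lp=\nabla F(\Sp)$. The conjugate $F^*$ is differentiable at every point of $\Lp$, and $\nabla F^*:\Lp\to\Sp$ is the inverse of $\nabla F$. The Bregman divergence is
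$$D_F(S,\Sigma)=F(S)-F(\Sigma)-\ip{\nabla F(\Sigma)}{S-\Sigma}.$$
We call $F$ \emph{essentially smooth} if $\|\nabla F\|$ tends to infinity at the boundary of $\Sp$.

A \emph{spectral sum} is a function $F(\Sigma)=\tr\phi(\Sigma)$, extended to the boundary by lower semicontinuity. Its gradient is $L=\phi'(\Sigma)$. We keep the four running examples of \cite{Z}:
$$
\begin{array}{llcll}
\textbf{(A)}&\phi(x)=-\log x,\quad L=-\Sigma^{-1};&&\textbf{(B)}&\phi(x)=x^2/2,\quad L=\Sigma;\\[1mm]
\textbf{(C)}&\phi(x)=x\log x-x,\quad L=\log\Sigma;&&\textbf{(D)}&\phi(x)=1/x,\quad L=-\Sigma^{-2}.
\end{array}
$$
All but (B) are essentially smooth.

Fix an affine space $\cL\subseteq\Sm$ of dimension $d\ge1$. Let $V$ be the parallel linear space, $A_1,\dots,A_d$ an orthonormal basis of $V$, and $\Pi$ the orthogonal projection onto $V$.

\medskip
\noindent{\sc Assumption 1:} $F\in\cE^m$, $\Sigma_0\in\Sp$, and $L_0:=\nabla F(\Sigma_0)\in\cL$.
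\medskip

With $S_n=\frac1n\sum_iX_iX_i^\top$, the \emph{Bregman estimator} $\hL$ minimizes
$$M_n(L)=F^*(L)-\ip L{S_n}$$
over $\cL\cap\Lp$, and $\hS=\nabla F^*(\hL)$. It is convenient to minimize over all of $\cL$. The following standard facts, compare \cite[Section~3]{Z}, connect the two problems. They hold for any matrix $S_n\in\Sm$.

\begin{lem}\label{lem:kkt}
(i) A point $L\in\cL\cap\Lp$ minimizes $M_n$ over $\cL$ if and only if $\Pi(\nabla F^*(L)-S_n)=0$. It is then the only minimizer.
(ii) If $F$ is essentially smooth, then any minimizer of $M_n$ over $\cL$ lies in $\Lp$.
\end{lem}

\begin{proof}
The equation in (i) is the first order condition. Suppose that it holds, let $\Sigma=\nabla F^*(L)$, and let $L'$ be another minimizer. Then $F^*(L')-F^*(L)=\ip{L'-L}{\Sigma}$. Thus $F^*(L')+F(\Sigma)=\ip{L'}\Sigma$, which says that $L'\in\partial F(\Sigma)=\{L\}$.

For (ii), $\cL$ meets the interior of the domain of $F^*$ at $L_0$. By the sum rule \cite[Theorem~23.8]{rock}, $F^*$ has a subgradient $\Sigma$ at any minimizer $L$. Then $L\in\partial F(\Sigma)$, and essential smoothness forces $\Sigma\in\Sp$ \cite[Theorem~26.1]{rock}.
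\end{proof}

\subsection{The degree of a model}

\begin{defn}
The \emph{degree} of $\cL$ is $v=\max\{1,\|\sum_{k=1}^dA_k^2\|\}$.
\end{defn}

This is the variance parameter of matrix concentration inequalities \cite{tropp}. It does not depend on the basis and it increases with $V$. Since $\|A_k\|\le1$, and since $\sum_kA_k^2=\frac{m+1}2I$ for $V=\Sm$, we have
$$1\le v\le\min\{d,m\}.$$

\begin{ex}\label{ex:graph}
Let $\cL$ be given by zeros at the non-edges of a graph with maximal degree $\Delta$. In the standard basis, $\sum_kA_k^2$ is diagonal with entries $1+\deg(i)/2$. Hence $v=1+\Delta/2$. Further restrictions, such as equalities between entries, cannot increase $v$.
\end{ex}

\subsection{Local regularity}

Our second assumption says that $F$ is well behaved on a ball in \emph{operator} norm. Such a ball contains matrices at Frobenius distance of order $\sqrt m$ from its centre.

\medskip
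\noindent{\sc Assumption 2:} There are $K\ge\max\{1,\|\Sigma_0\|\}$ and a self-adjoint map $\cH:\Sm\to\Sm$ with the following properties. If $\|H\|\le1/K$, then $L_0+H\in\Lp$. For such $H$, the matrices $\Sigma_H=\nabla F^*(L_0+H)$ and $Q(H)=\Sigma_H-\Sigma_0-\cH H$ satisfy (R2) and (R3) below.
\begin{enumerate}
\item[(R1)] $\ip U{\cH U}\ge\|U\|_F^2/K$ and $\|\cH U\|\le K\|U\|$ for all $U\in\Sm$.
\item[(R2)] $\|Q(H)\|\le K\|H\|^2$ and $\|Q(H)\|_F\le K\|H\|_4^2$.
\item[(R3)] $D_F(\Sigma_H+U,\Sigma_H)\le\frac K2\|U\|_F^2$ whenever $\|U\|\le1/K$.
\end{enumerate}

By (R2), $\cH=\nabla^2F^*(L_0)$. By (R1) its eigenvalues lie in $[1/K,K]$, so $\|\cH U\|_F\le K\|U\|_F$. By (R3), $F(\Sigma_0-I/K)$ is finite, so $\Sigma_0\succeq I/K$. The assumption does not involve $\cL$, and the next result shows that it is automatic for spectral sums. The proof is in Appendix~\ref{app:spec}.

\begin{prop}\label{prop:spec}
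Let $F=\tr\phi$ with $\phi\in C^4(0,\infty)$ and $\phi''>0$. If the spectrum of $\Sigma_0$ lies in $[\lambda_-,\lambda_+]\subset(0,\infty)$, then Assumption~2 holds with $K$ depending only on $\phi,\lambda_-,\lambda_+$.
\end{prop}

\section{Linearization of the Bregman estimator}\label{sec:lin}

Linearizing the first order condition at $L_0$ gives the equation
\begin{equation}\label{eq:Hn}
H_n\in V,\qquad\Pi\cH H_n=\Pi(S_n-\Sigma_0),
\end{equation}
which has a unique solution by (R1). The following theorem is deterministic. It does not require $S_n$ to be close to $\Sigma_0$ or to be invertible, and $\|H_n\|_F$ may be large.

\begin{thm}\label{th:det}
Suppose that Assumptions 1 and 2 hold and that $\|H_n\|\le1/(2K^2)$. Write $Q=Q(H_n)$. Then $M_n$ attains its minimum over $\cL$, and every minimizer $\hL$ satisfies
\begin{align}
\|\hL-L_0-H_n\|_F&\;\le\;2K\|Q\|_F+2K^2\|Q\|_F^2,\label{eq:det1}\\
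\ip{\hL-L_0}{S_n-\Sigma_0}&\;\le\;3K^3\|H_n\|_F^2.\label{eq:det2}
\end{align}
\end{thm}

\begin{proof}
Write $H=H_n$ and $\widetilde L=L_0+H$. By (R1) and (R2), both $\|\cH H\|$ and $\|Q\|$ are at most $1/(2K)$. Let $R\in V$ and $\|U\|\le1/K$. Fenchel's inequality and its equality case give
$$
F^*(\widetilde L+R)\ge\ip{\widetilde L+R}{\Sigma_H+U}-F(\Sigma_H+U),\qquad F^*(\widetilde L)=\ip{\widetilde L}{\Sigma_H}-F(\Sigma_H).
$$
Moreover, $\ip R{\Sigma_H-S_n}=\ip RQ$ by \eqref{eq:Hn}. Subtracting, we obtain
$$
M_n(\widetilde L+R)-M_n(\widetilde L)\;\ge\;\ip R{Q+U}-D_F(\Sigma_H+U,\Sigma_H).
$$
Take $U=Y-Q$ and apply (R3). For every $Y\in\Sm$ with $\|Y\|\le1/(2K)$,
\begin{equation}\label{eq:key}
M_n(\widetilde L+R)-M_n(\widetilde L)\;\ge\;\ip RY-K\big(\|Y\|_F^2+\|Q\|_F^2\big).
\end{equation}

First choose $Y=sR/\|R\|_F$ with $0<s\le1/(2K)$. The right side becomes $s\|R\|_F-K(s^2+\|Q\|_F^2)$. So $M_n$ is coercive on $\cL$ and, being lower semicontinuous, attains its minimum. For $R=\hL-\widetilde L$ the left side is at most zero, whence
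$$\|R\|_F\le K\big(s+\|Q\|_F^2/s\big).$$
Taking $s=\min\{\|Q\|_F,1/(2K)\}$, or $s\downarrow0$ if $Q=0$, proves \eqref{eq:det1}.

Next keep $R=\hL-\widetilde L$ and choose $Y=\cH H$. Since $\|Q\|_F\le K\|H\|\|H\|_F\le\|H\|_F$, inequality \eqref{eq:key} gives $\ip R{\cH H}\le2K^3\|H\|_F^2$. By \eqref{eq:Hn}, the left side of \eqref{eq:det2} equals $\ip{H+R}{\cH H}$. As $\ip H{\cH H}\le K\|H\|_F^2$, this proves \eqref{eq:det2}.
\end{proof}

The quadratic term in \eqref{eq:det1} reflects the fact that $M_n$ may grow only linearly far from $\widetilde L$. It is the source of the term $dv/n^2$ in \eqref{eq:new}.

\section{Statistical analysis}\label{sec:stat}

From now on $X_1,\dots,X_n$ are independent $N(0,\Sigma_0)$ vectors. For $t\ge1$ define
\begin{equation}\label{eq:rho}
\rho=\min\{d+t,\;m+t,\;v(t+\log m)\},\qquad
b=\frac1n\min\big\{t^2\sqrt{dv},\;\sqrt{(d+t)\rho}\big\}.
\end{equation}
For fixed $t$, the quantity $b$ is of order $\sqrt{dv}/n$.

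\subsection{Finite sample bounds}

The linear term is a random matrix in an arbitrary subspace. For coordinate subspaces, operator norm bounds of the following kind are familiar from masked covariance estimation \cite{LV,CGT}. The proof is in Appendix~\ref{app:stat}.

\begin{prop}\label{prop:lin}
Under Assumptions 1 and 2 there is a constant $C$, depending only on $K$, such that if $t\ge1$ and $n\ge\rho$, then with probability at least $1-e^{-t}$,
$$
\|H_n\|\le C\sqrt{\frac\rho n},\qquad\|H_n\|_F\le C\sqrt{\frac{d+t}n},\qquad\|H_n\|_4^2\le Cb.
$$
\end{prop}

We can now state the main result.

\begin{thm}\label{th:main}
Under Assumptions 1 and 2 there is a constant $C$, depending only on $K$, with the following property. If $t\ge1$ and $n\ge C\rho$, then with probability at least $1-e^{-t}$ the function $M_n$ attains its minimum over $\cL$, and every minimizer satisfies
\begin{align}
\|\hL-L_0-H_n\|_F&\;\le\;C(b+b^2),\label{eq:m1}\\
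\|\hL-L_0\|_F&\;\le\;C\Big(\sqrt{(d+t)/n}+b^2\Big),\label{eq:m2}\\
\|\hL-L_0\|&\;\le\;C\Big(\sqrt{\rho/n}+b+b^2\Big).\label{eq:m3}
\end{align}
If $F$ is essentially smooth, or if $b\le1/C$, then on the same event the minimizer is unique, it is the Bregman estimator, and
\begin{equation}\label{eq:m4}
D_F(\hS,\Sigma_0)+D_F(\Sigma_0,\hS)\;\le\;C\,\frac{d+t}n.
\end{equation}
\end{thm}

\begin{proof}
Work on the event of Proposition~\ref{prop:lin}. If $C$ is large, then $\|H_n\|\le1/(2K^2)$ and Theorem~\ref{th:det} applies. By (R2), $\|Q\|_F\le K\|H_n\|_4^2$, so \eqref{eq:det1} gives \eqref{eq:m1}. The triangle inequality gives \eqref{eq:m3}. It also gives \eqref{eq:m2}, because $b\le\sqrt{(d+t)/n}$ when $n\ge\rho$.

If $F$ is essentially smooth, then $\hL\in\Lp$ by Lemma~\ref{lem:kkt}(ii). If $b$ is small enough, then $\|\hL-L_0\|\le1/K$ by \eqref{eq:m1}, and again $\hL\in\Lp$. In both cases Lemma~\ref{lem:kkt}(i) gives uniqueness and $\Pi\hS=\Pi S_n$. The left side of \eqref{eq:m4} is therefore
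$$\ip{\hL-L_0}{\hS-\Sigma_0}=\ip{\hL-L_0}{S_n-\Sigma_0},$$
and \eqref{eq:det2} completes the proof.
\end{proof}

When $n\ge C(d+t)$, the bound \eqref{eq:m2} reduces to a multiple of $\sqrt{(d+t)/n}$. This improves on the order $\sqrt{d(t+\log d)/n}$ in \eqref{eq:old}. For fixed $t$, the parametric rate persists as long as $dv/n^2\lesssim\sqrt{d/n}$, that is, for $n\gtrsim(dv^2)^{1/3}$.

\begin{rem}
With $\rho=\min\{d,m\}+t$ and $b=\sqrt{(d+t)\rho}/n$, the proof uses no probabilistic input other than the Hanson--Wright inequality. That version therefore holds whenever $\Sigma_0^{-1/2}X_i$ has independent, centred, sub-Gaussian coordinates of unit variance. The constant $C$ then also depends on their sub-Gaussian norms.
\end{rem}

\subsection{The running examples}

By Proposition~\ref{prop:spec}, Theorem~\ref{th:main} covers all four examples. In example (B) we have $Q=0$, so $\hL=L_0+H_n$ and the terms involving $b$ disappear. In example (A) no condition on $\Sigma_0$ is needed.

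\begin{cor}\label{cor:mle}
Consider any $d$-dimensional affine model for the precision matrix that contains $\Sigma_0^{-1}$, and let $r=\min\{d,m\}$. There is a universal constant $C$ such that, if $t\ge1$ and $n\ge C(r+t)$, then the following holds with probability at least $1-e^{-t}$. The Gaussian MLE $\hS$ exists, both Kullback--Leibler divergences between $N(0,\hS)$ and $N(0,\Sigma_0)$ are at most $C(d+t)/n$, and
$$
\big\|\Sigma_0^{1/2}\hS^{-1}\Sigma_0^{1/2}-I\big\|_F\;\le\;C\Big(\sqrt{\frac{d+t}n}+\frac{(d+t)(r+t)}{n^2}\Big).
$$
\end{cor}

\begin{proof}
Replace $X_i$ by $\Sigma_0^{-1/2}X_i$ and $\cL$ by $\Sigma_0^{1/2}\cL\Sigma_0^{1/2}$. The MLE is equivariant under this change and $d$ is unchanged. The true covariance becomes $I$, so $K$ is universal. Apply Theorem~\ref{th:main}, noting that $\rho\le r+t$ and that $D_F$ is twice the Kullback--Leibler divergence.
\end{proof}

\begin{ex}[Sparse graphs]
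Let $\cL$ be as in Example~\ref{ex:graph}, with $m\ge3$, and let the spectrum of $\Sigma_0$ lie in $[\lambda_-,\lambda_+]$. Take $F$ from (A), (C) or (D). If $n\gtrsim(\Delta+1)\log m$, then with probability at least $1-1/m$ the Bregman estimator exists and its divergence from $\Sigma_0$ is $O(d/n)$. Its Frobenius error is $O_P(\sqrt{d/n}+d(\Delta+1)/n^2)$. Here $n$ can be far smaller than $m$.
\end{ex}

\subsection{Asymptotic Gaussianity in growing dimension}

\begin{cor}\label{cor:clt}
Consider a sequence of models satisfying Assumptions 1 and 2 with a common $K$, and suppose that $dv/n\to0$. Let $B\in V$ be nonzero and nonrandom, possibly varying with $n$, and let $\sigma_n^2$ be the variance of $\ip B{H_n}$. Then $\ip B{\hL-L_0}/\sigma_n$ converges in distribution to $N(0,1)$.
\end{cor}

\begin{proof}
Let $B'\in V$ solve $\Pi\cH B'=B$. Then $\ip B{H_n}=\ip{B'}{S_n-\Sigma_0}$ is an average of $n$ independent, identically distributed, centred Gaussian quadratic forms. Such a form has kurtosis at most $15$, so Lyapunov's theorem applies. Furthermore,
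$$\sigma_n^2=\tfrac2n\|\Sigma_0^{1/2}B'\Sigma_0^{1/2}\|_F^2\ge\tfrac2nK^{-4}\|B\|_F^2.$$
For each fixed $t$ we have $\rho/n\to0$ and $\sqrt n\,b\to0$. By \eqref{eq:m1}, $\ip B{\hL-L_0-H_n}=o_P(\sigma_n)$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

The nonlinearity of $\nabla F$ gives a bias of order $v/n$ to each of about $d/v$ diagonal entries of $\hL$. Each of these biases is harmless. However, one linear restriction can add them up and pass the sum to a single entry of $\hL$. The corresponding variance is then pushed towards zero, where the loss offers little resistance. The next theorem makes this precise. It is proved in Appendix~\ref{app:lower}.

\begin{thm}\label{th:lower}
Let $F=\tr\phi$ with $\phi\in C^4(0,\infty)$, $\phi''>0$ and $\phi'(0+)=-\infty$. There are $x_0,c,C_0>0$, depending only on $\phi$, with the following property. Let $N,p,q,n$ be positive integers such that $2p\le q$ and
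$$C_0(q+\log N)\;\le\;n\;\le\;Npq^2/C_0,$$
and put $m=N(p+q)+1$. Then there is a linear space $\cL\subset\Sm$ containing $I$, with $d=Npq+2$ and $q/2\le v\le q/2+2$, for which the following holds. If $\Sigma_0=x_0I$ and $b_0=\sqrt{dv}/n$, then with probability at least $3/4$ the Bregman estimator exists and
\begin{align}
\min\big\{|(\hL-L_0)_{11}|,\;|(\hL-L_0-H_n)_{11}|\big\}&\;\ge\;c(b_0+b_0^2),\label{eq:l1}\\
\|\hL-L_0\|_F&\;\ge\;c\big(\sqrt{d/n}+b_0^2\big),\label{eq:l2}\\
\|\hL-L_0\|&\;\ge\;c\big(\sqrt{v/n}+b_0+b_0^2\big).\label{eq:l3}
\end{align}
\end{thm}

The theorem applies to examples (A), (C) and (D). The space $\cL$ may depend on $n$. Up to constant factors, $p=1$ yields all pairs $(d,v)$ with $v\le d$, and $N=1$ yields all pairs $(d,m)$ with $m\le d\le m^2$.

For fixed $t$ and $\rho\lesssim n\lesssim dv$, the bounds \eqref{eq:m1} and \eqref{eq:m2} are thus attained up to constants. The same is true of \eqref{eq:m3} when $N=1$. For larger $N$, its first term is attained up to a factor $\sqrt{\log m}$. In this range of $n$, the parametric Frobenius rate fails if $n\ll(dv^2)^{1/3}$, and operator norm consistency fails if $n\lesssim(dv)^{1/2}$. If $n\ll dv$, then $\sqrt n\,(\hL-L_0)_{11}$ is not tight, so the conclusion of Corollary~\ref{cor:clt} fails.

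\begin{rem}
The term $dv/n^2$ is a defect of the estimator and not of the model. Suppose that an interval $[\lambda_-,\lambda_+]$ containing the spectrum of $\Sigma_0$ is known. Let $\check L$ minimize $M_n$ over the $L\in\cL$ with $\phi'(\lambda_-)I\preceq L\preceq\phi'(\lambda_+)I$. On this convex set $M_n$ is $\mu$-strongly convex, with $1/\mu=\max_{[\lambda_-,\lambda_+]}\phi''$. The usual argument gives $\mu\|\check L-L_0\|_F\le\|\Pi(S_n-\Sigma_0)\|_F$, and hence
$$\E\|\check L-L_0\|_F^2\le2\lambda_+^2d/(\mu^2n)\qquad\text{for every }n.$$
So, in the models of Theorem~\ref{th:lower} with $n\ll(dv^2)^{1/3}$ and $x_0\in[\lambda_-,\lambda_+]$, the Bregman estimator does not attain the minimax rate over matrices with spectrum in this interval. This includes the Gaussian MLE.
\end{rem}

\section{Discussion}\label{sec:disc}

We have determined the worst-case Frobenius error of the Bregman estimator for $n\gtrsim\min\{d,m,v\log m\}$. Three questions are not settled here.

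\medskip
\noindent\textit{Zero restrictions.} The spaces in Theorem~\ref{th:lower} include linear relations between diagonal entries. We do not know whether the term $dv/n^2$ can occur in a well-conditioned model defined by zeros alone.

\medskip
\noindent\textit{The logarithm in $\rho$.} The term $v\log m$ comes from the matrix Bernstein inequality. For particular families of subspaces it may be possible to replace it by $v+\log m$. Any improved bound on $\|H_n\|$ can be inserted directly into Theorem~\ref{th:det}.

\medskip
\noindent\textit{Bias correction.} The obstruction in Section~\ref{sec:sharp} comes from the mean of $Q(H_n)$. It would be useful to know how far the thresholds in Table~\ref{tab:1} can be lowered by estimating this mean and correcting the loss accordingly.

\appendix

\section{Spectral sums}\label{app:spec}

The Fourier argument below is standard in the theory of operator Lipschitz functions; see \cite{AP}.

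\begin{proof}[Proof of Proposition~\ref{prop:spec}]
Let $\psi$ be the inverse of $\phi'$. It is of class $C^3$, and $\nabla F^*(L)=\psi(L)$ on $\Lp$. Put $\mathcal J=[\phi'(\lambda_-/2),\phi'(2\lambda_+)]$. Choose $0<\eta\le\lambda_-/4$ so that $[\phi'(\lambda_-)-\eta,\phi'(\lambda_+)+\eta]\subseteq\mathcal J$. If $\|H\|\le\eta$ and $\|U\|\le\eta$, then the spectrum of $L_0+H$ lies in $\mathcal J$, and those of $\Sigma_H$ and $\Sigma_H+U$ lie in $[\lambda_-/4,3\lambda_+]$.

Let $(x_i,u_i)$ and $(y_j,w_j)$ be orthonormal eigenpairs of $\Sigma_H+U$ and $\Sigma_H$. Then
$$
D_F(\Sigma_H+U,\Sigma_H)=\sum_{i,j}(u_i^\top w_j)^2\big\{\phi(x_i)-\phi(y_j)-\phi'(y_j)(x_i-y_j)\big\},
$$
while $\|U\|_F^2=\sum_{i,j}(u_i^\top w_j)^2(x_i-y_j)^2$. Taylor's theorem gives (R3).

Extend $\psi|_{\mathcal J}$ to a compactly supported $C^3$ function on $\R$, and write the extension as $\int e^{\mathrm isx}f(s)\,ds$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\int(1+s^2)|f(s)|\,ds<\infty$. Define
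$$
\cH U=\int\mathrm is\,f(s)\int_0^1e^{\mathrm isuL_0}\,U\,e^{\mathrm is(1-u)L_0}\,du\,ds.
$$
Clearly $\|\cH U\|\le\|U\|\int|sf(s)|\,ds$. In an eigenbasis of $L_0$, with eigenvalues $l_j$, the map $\cH$ multiplies the $(j,k)$ entry by $\int_0^1\psi'(ul_j+(1-u)l_k)\,du$. This number is at least $\min_{\mathcal J}\psi'>0$. So $\cH$ is self-adjoint and (R1) holds.

Duhamel's formula states that
$$e^{\mathrm is(L_0+H)}-e^{\mathrm isL_0}=\mathrm is\int_0^1e^{\mathrm isu(L_0+H)}He^{\mathrm is(1-u)L_0}\,du.$$
It implies
$$
Q(H)=\int\mathrm is\,f(s)\int_0^1\big(e^{\mathrm isu(L_0+H)}-e^{\mathrm isuL_0}\big)He^{\mathrm is(1-u)L_0}\,du\,ds.
$$
It also shows that, in every Schatten norm, the difference in brackets is at most $|s|u$ times the norm of $H$. H\"older's inequality now gives $\|Q(H)\|_p\le\frac12\|H\|_{2p}^2\int s^2|f(s)|\,ds$. The cases $p=\infty$ and $p=2$ are (R2). All constants depend only on $\phi,\lambda_-,\lambda_+$.
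\end{proof}

\section{Proofs from Section~\ref{sec:stat}}\label{app:stat}

For a family $B_1,\dots,B_d\in\Sm$ and $u\in\R^d$, write $B(u)=\sum_ku_kB_k$. Call the family \emph{admissible} if
$$\|B(u)\|_F\le\|u\|_2\ \text{ for all }u,\qquad\sum_kB_k^2\preceq vI.$$
An orthonormal basis of $V$ is admissible. For any symmetric matrices $A_k$ and any $0\preceq\Gamma\preceq\lambda I_d$,
\begin{equation}\label{eq:gram}
\sum_{k,l}\Gamma_{kl}A_kA_l\preceq\lambda\sum_kA_k^2.
\end{equation}
Indeed, the quadratic form of the left side at $x$ is the inner product of $\Gamma$ with the Gram matrix of the vectors $A_kx$.

The next lemma bounds each term of a Wick expansion by a product of operator norms. This technique comes from proofs of noncommutative Khintchine inequalities \cite{HP,buchholz}.

\begin{lem}\label{lem:wick}
Let $(A_k)$ and $(B_k)$ be admissible, let $g\sim N(0,I_m)$, and put $Z=\sum_k(g^\top B_kg-\tr B_k)A_k$. For every integer $r\ge2$,
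$$\|\E Z^r\|\le2^rr!\,v^{r-1},\qquad|\tr\E Z^r|\le2^rr!\,d\,v^{r-2}.$$
\end{lem}

\begin{proof}
Put $Z_{ij}=\sum_k(B_k)_{ij}A_k$, so that $Z=\sum_{i,j}(g_ig_j-\delta_{ij})Z_{ij}$. The matrices $Z_{ij}=Z_{ji}$ are symmetric. Define
$$
T=\sum_{i,j}Z_{ij}\otimes(e_i\otimes e_j)^\top,\qquad T'=\sum_{i,j}Z_{ij}\otimes e_ie_j^\top=\sum_kA_k\otimes B_k.
$$
By \eqref{eq:gram}, $TT^\top=\sum_{k,l}\ip{B_k}{B_l}A_kA_l\preceq\sum_kA_k^2$. Hence $\|T\|\le\sqrt v\le v$ and $\|T\|_F^2\le d$. Writing $T'$ as the block row $(A_k\otimes I)_k$ times the block column $(I\otimes B_k)_k$ shows that $\|T'\|\le v$.

By Wick's formula \cite[Chapter~3]{janson}, $\E Z^r=\sum_\pi Z_\pi$. Here $\pi$ runs over the pairings of the symbols $i_1,j_1,\dots,i_r,j_r$ in which no $i_h$ is paired with $j_h$. The matrix $Z_\pi$ is the sum of $Z_{i_1j_1}\cdots Z_{i_rj_r}$ over all values of the indices that agree on each pair. There are at most $(2r-1)!!\le2^rr!$ such pairings.

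Fix $\pi$. Let $E_h$ be the set of pairs that join a position $\le h$ to a position $>h$, so that $E_0=E_r=\emptyset$. Put $\mathcal K_h=\R^m\otimes(\R^m)^{\otimes E_h}$. Define $T_h:\mathcal K_h\to\mathcal K_{h-1}$ to be the identity on the tensor factors indexed by $E_{h-1}\cap E_h$. On the remaining factors let it act as $T$ if both symbols at position $h$ are paired with later positions, as $T^\top$ if both are paired with earlier positions, and as $T'$ otherwise. Multiplying these operators sums over the common index of each pair, so $Z_\pi=T_1\cdots T_r$.

Up to the order of tensor factors, $T_1=T$ and $T_r=T^\top$. The other $r-2$ operators have norm at most $v$. Therefore $\|Z_\pi\|\le\|T\|^2v^{r-2}\le v^{r-1}$ and $|\tr Z_\pi|\le\|T\|_F^2v^{r-2}\le dv^{r-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
In this proof $C$ and $C_1$ are universal constants. Note that $v\le\rho\le n$.

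\smallskip
\emph{Step 1: reduction.} Let $\cI$ be the $d\times d$ matrix with entries $\ip{A_k}{\cH A_l}$, so that $\|\cI^{-1}\|\le K$. Write $X_i=\Sigma_0^{1/2}g^{(i)}$ and put
$$
B_k=K^{-2}\,\Sigma_0^{1/2}\Big(\sum_l(\cI^{-1})_{kl}A_l\Big)\Sigma_0^{1/2},\qquad
\xi_k=\frac1n\sum_{i=1}^n\big(g^{(i)\top}B_kg^{(i)}-\tr B_k\big).
$$
Then $H_n=K^2A(\xi)$. Since $\|\Sigma_0\|\le K$, we have $\|B(u)\|_F\le\|u\|_2$. By \eqref{eq:gram} with $\Gamma=\cI^{-2}$,
$$\sum_kB_k^2\preceq K^{-1}\Sigma_0^{1/2}\Big(\sum_lA_l^2\Big)\Sigma_0^{1/2}\preceq vI.$$
So $(B_k)$ is admissible.

The Hanson--Wright inequality \cite[Theorem~6.2.1]{versh} gives, for fixed $u\in\R^d$ and $x>0$,
\begin{equation}\label{eq:HW}
\PP\Big(|\ip u\xi|>C\|u\|_2\sqrt{x/n}+C\|B(u)\|\,x/n\Big)\le2e^{-x}.
\end{equation}
For $\theta>0$ let $\cU_\theta=\{u:\|u\|_2\le1,\ \|B(u)\|\le\theta\}$. This symmetric convex body has a $\frac12$-net of size at most $5^d$ in the norm that it defines. The supremum of a linear function over $\cU_\theta$ is at most twice its maximum over the net. So, for each fixed $\theta$, with probability at least $1-e^{-t}/4$,
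\begin{equation}\label{eq:net}
\sup_{u\in\cU_\theta}\ip u\xi\le C\Big(\sqrt{\frac{d+t}n}+\theta\,\frac{d+t}n\Big).
\end{equation}

\smallskip
\emph{Step 2: operator norm.} We claim that for any admissible family $(A_k)$, with probability at least $1-e^{-t}/4$,
\begin{equation}\label{eq:op}
\|A(\xi)\|\le C_1\sqrt{\rho/n}.
\end{equation}

If $\rho=d+t$, use $\|A(\xi)\|\le\|\xi\|_2$ and \eqref{eq:net} with $\theta=1$, for which $\cU_\theta$ is the unit ball.

Suppose that $\rho=m+t$. For a unit vector $x\in\R^m$ we have $x^\top A(\xi)x=\ip u\xi$ with $u_k=x^\top A_kx$. Here $\|u\|_2^2=x^\top A(u)x\le\|u\|_2$, so $\|B(u)\|\le\|u\|_2\le1$. The norm $\|A(\xi)\|$ is at most twice the maximum of $|x^\top A(\xi)x|$ over a $\frac14$-net of the sphere, which can be chosen of size at most $9^m$. Now \eqref{eq:HW} and a union bound give \eqref{eq:op}.

Finally, suppose that $\rho=v(t+\log m)$. The matrix $A(\xi)$ is the average of independent copies $Z_1,\dots,Z_n$ of the matrix $Z$ in Lemma~\ref{lem:wick}. The matrix Bernstein inequality \cite[Theorem~6.2]{tropp} states that if $\E Z=0$ and $\E Z^r\preceq\frac{r!}2R^{r-2}\sigma^2I$ for all $r\ge2$, then
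$$\PP\Big(\lambda_{\max}\Big(\frac1n\sum_iZ_i\Big)\ge s\Big)\le m\exp\Big(-\frac{ns^2}{2\sigma^2+2Rs}\Big).$$
By Lemma~\ref{lem:wick}, it applies to $Z$ and to $-Z$ with $R=2v$ and $\sigma^2=8v$. Taking $s=C_1\sqrt{\rho/n}$ with $C_1$ large proves \eqref{eq:op}.

\smallskip
\emph{Step 3: Frobenius norm.} Apply \eqref{eq:op} with $(B_k)$ in the role of $(A_k)$, and \eqref{eq:net} with $\theta=C_1\sqrt{\rho/(d+t)}$. On these two events, either $\|\xi\|_2\le\sqrt{(d+t)/n}$ or $\xi/\|\xi\|_2\in\cU_\theta$. In the second case,
$$\|\xi\|_2\le C\Big(1+C_1\sqrt{\rho/n}\Big)\sqrt{(d+t)/n}.$$
Since $\|A(\xi)\|_F=\|\xi\|_2$ and $\rho\le n$, the Frobenius bound follows.

\smallskip
\emph{Step 4: Schatten norm.} Let $f=\tr A(\xi)^4$. Expand the fourth power and use $\tr(Z_1Z_2Z_1Z_2)\le\tr(Z_1^2Z_2^2)$. By Lemma~\ref{lem:wick} and $v\le n$,
$$\E f\le n^{-3}\tr\E Z^4+3n^{-2}\|\E Z^2\|\tr\E Z^2\le C\,dv/n^2.$$
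The variable $f\ge0$ is a polynomial of degree at most $8$ in Gaussian variables. Hypercontractivity \cite[Chapter~5]{janson} gives $(\E f^s)^{1/s}\le Cs^4\,\E f$ for $s\ge2$. By Markov's inequality with $s=t+2$, we have $f\le Ct^4dv/n^2$ with probability at least $1-e^{-t}/4$. This gives the first bound in the definition of $b$. The second follows from $\|H_n\|_4^2\le\|H_n\|\|H_n\|_F$.

We have used four events, each failing with probability at most $e^{-t}/4$.
\end{proof}

\section{Proofs from Section~\ref{sec:sharp}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
There is an $x_0$ with $\phi'''(x_0)<0$. Otherwise $\phi''$ would be bounded on $(0,1]$ and $\phi'(0+)$ would be finite. Replace $\phi(x)$ by $\phi(x_0x)/(x_0^2\phi''(x_0))$ and $X_i$ by $X_i/\sqrt{x_0}$. This multiplies $\hL$, $L_0$ and $H_n$ by a common constant. We may therefore assume that $x_0=1$ and $\phi''(1)=1$.

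Put $\ell=\phi'(1)$, $\psi=(\phi')^{-1}$ and $\alpha=-\phi'''(1)/2>0$. For $x$ near zero,
\begin{equation}\label{eq:taylor}
\psi(\ell+x)=1+x+r(x),\qquad|r(x)|\le Cx^2,\qquad|r(x)-\alpha x^2|\le C|x|^3.
\end{equation}
Also $L_0=\ell I$ and $H_n=\Pi(S_n-I)$. We first choose a small $\tau\in(0,1)$ depending on $\phi$, and then a large $C_0$ depending on $\phi$ and $\tau$. The constants $C$ depend only on $\phi$.

Let $m'=m-1$ and $\kappa=Np$, and define
$$\beta=\sqrt\kappa\,q/n,\qquad\gamma=\tau\max\{1,\beta\},\qquad\varepsilon=\gamma/\sqrt\kappa.$$
The hypotheses on $n$ give
\begin{equation}\label{eq:sizes}
\varepsilon\le\tau,\qquad n\ge C_0,\qquad n\beta^2\ge C_0,\qquad(m')^2\ge\kappa q\ge C_0^2.
\end{equation}

\smallskip
\emph{Step 1: the model.} Let $G$ be the disjoint union of $N$ complete bipartite graphs, each with $p$ vertices of degree $q$ and $q$ vertices of degree $p$. It has $m'$ vertices and $\kappa q$ edges. Let $P$ and $P'$ be the diagonal projections onto the vertices of degree $q$ and of degree $p$. Let $V_G\subset\mathbb S^{m'}$ consist of the matrices supported on the edges, so that their diagonals vanish. Put $V_0=V_G\oplus\operatorname{span}\{P,P'\}$, and let $\Pi_G,\Pi_0$ be the orthogonal projections onto $V_G,V_0$.

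The map $\Pi_G$ first keeps the diagonal blocks given by the components of $G$, and then applies $A\mapsto\frac12(A-OAO)$ with $O=P-P'$. So it does not increase the operator norm. The projection onto $\operatorname{span}\{P,P'\}$ averages diagonal entries. Hence $\|\Pi_0A\|\le2\|A\|$.

Define
$$
J=\varepsilon\Big(P-\frac pqP'\Big)+\frac1{m'}I\in V_0,\qquad\cL=\big\{\diag(\ip JB,B):B\in V_0\big\}\subset\Sm.
$$
Since $\tr J=1$, the space $\cL$ contains $I_m$. It is the orthogonal sum of a copy of $V_G$ and a two-dimensional space of diagonal matrices. Thus $d=\kappa q+2$ and $q/2\le v\le q/2+2$, and $\beta$ is within a universal factor of $b_0$.

By \eqref{eq:sizes} we may assume that $m'\ge2/\tau^2$. As $m'\ge\kappa$, this gives $1/m'\le\varepsilon$ and $1/m'\le\gamma^2/2$. Therefore
\begin{equation}\label{eq:J}
\|J\|\le2\varepsilon,\qquad\|J\|_F^2=\gamma^2(1+p/q)+1/m'\le2\gamma^2.
\end{equation}

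\smallskip
\emph{Step 2: a good event.} Let $s=(S_n)_{11}$ and let $S'$ be the lower right $m'\times m'$ block of $S_n$. Write $W=\Pi_0(S'-I)=Y+\Lambda$, with $Y\in V_G$ and $\Lambda$ diagonal. We claim that, with probability at least $3/4$,
\begin{equation}\label{eq:event}
\|W\|\le\tau,\qquad\|Y\|_F^2\ge\kappa q/n,\qquad\|\Lambda\|_F+|s-1|+|(H_n)_{11}|\le C/\sqrt n.
\end{equation}
It suffices to show that each inequality has probability at least $0.95$.

The norm $\|W\|$ is at most twice the largest norm of the $N$ diagonal blocks of $S'-I$, each of size at most $2q$. By the standard bound for sample covariance matrices \cite[Theorem~4.6.1]{versh} and a union bound, it is at most $C\sqrt{(q+\log N)/n}\le\tau$ with the required probability.

Next, $\|Y\|_F^2$ is twice the sum of $(S'_{ij})^2$ over the edges. Each term has mean $1/n$ and variance $2/n^2+6/n^3$. Two terms have covariance $2/n^3$ if their edges share a vertex, and are independent otherwise. As $p+q\le3n/2$, the variable $\|Y\|_F^2$ has mean $2\kappa q/n$ and variance at most $44\kappa q/n^2$. Chebyshev's inequality and \eqref{eq:sizes} give the second inequality. The third follows from $\E\ip A{S_n-I}^2=2\|A\|_F^2/n$ and Markov's inequality. From now on assume \eqref{eq:event}.

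\smallskip
\emph{Step 3: the lower block.} For $|\lambda|\le2$ put $\Lambda_\lambda=\Lambda+\lambda J$ and $W_\lambda=Y+\Lambda_\lambda$. Then $\|W_\lambda\|\le5\tau$. For small $\tau$, the map $B\mapsto W_\lambda-\Pi_0r(B)$ sends $\{B\in V_0:\|B\|\le10\tau\}$ into itself. By Brouwer's theorem it has a fixed point $B_\lambda$. Equivalently,
\begin{equation}\label{eq:fix}
\Pi_0\psi(\ell I+B_\lambda)=\Pi_0S'+\lambda J.
\end{equation}
By Lemma~\ref{lem:kkt}(i), applied to $V_0$ and the matrix $S'+\lambda J$, the fixed point is unique. By compactness it is then continuous in $\lambda$.

From $B_\lambda-W_\lambda=-\Pi_0r(B_\lambda)$ and \eqref{eq:taylor} we get
\begin{equation}\label{eq:close}
\|B_\lambda-W_\lambda\|\le C\tau\|W_\lambda\|,\qquad\|B_\lambda-W_\lambda\|_F\le C\tau\|W_\lambda\|_F.
\end{equation}
Consequently, in the nuclear norm,
$$\|r(B_\lambda)-\alpha W_\lambda^2\|_1\le C\|B_\lambda\|\|B_\lambda\|_F^2+\alpha\|B_\lambda^2-W_\lambda^2\|_1\le C\tau\|W_\lambda\|_F^2.$$
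Put $w(\lambda)=\ip J{B_\lambda}$. Since $J\in V_0$ is diagonal, $w(\lambda)=\ip J{\Lambda_\lambda}-\ip J{r(B_\lambda)}$. So by \eqref{eq:J},
$$
w(\lambda)\le\sqrt2\,\gamma\|\Lambda_\lambda\|_F-\alpha\ip J{W_\lambda^2}+C\varepsilon\tau\big(\|Y\|_F^2+\|\Lambda_\lambda\|_F^2\big).
$$
For every edge $ij$ we have $J_{ii}+J_{jj}\ge\varepsilon(1-p/q)\ge\varepsilon/2$. The matrix $Y\Lambda_\lambda$ has zero diagonal. Hence
$$\ip J{W_\lambda^2}=\ip J{Y^2}+\ip J{\Lambda_\lambda^2}\ge\tfrac14\varepsilon\|Y\|_F^2-2\varepsilon\|\Lambda_\lambda\|_F^2.$$
By \eqref{eq:J} and \eqref{eq:event}, $\varepsilon\|Y\|_F^2\ge\gamma\beta$ and $\|\Lambda_\lambda\|_F\le C(n^{-1/2}+\gamma|\lambda|)$. In particular $\varepsilon\|\Lambda_\lambda\|_F\le C\gamma$, because $\varepsilon\le\min\{1,\gamma\}$. For small $\tau$ we conclude that
$$w(\lambda)\le-\tfrac\alpha8\gamma\beta+C\gamma\big(n^{-1/2}+\gamma|\lambda|\big).$$

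Now take $\lambda=s-\sigma$ with $0<\sigma\le1$. Then $|\lambda|\le Cn^{-1/2}+1-\sigma\le2$. By \eqref{eq:sizes}, $(1+\gamma)n^{-1/2}\le3\beta/\sqrt{C_0}$. So for large $C_0$,
\begin{equation}\label{eq:w}
w(s-\sigma)\le-\tfrac\alpha{16}\gamma\beta+C\gamma^2(1-\sigma),\qquad0<\sigma\le1.
\end{equation}

\smallskip
\emph{Step 4: the first entry.} The continuous function $\sigma\mapsto\phi'(\sigma)-\ell-w(s-\sigma)$ is positive at $\sigma=1$ by \eqref{eq:w}. It tends to $-\infty$ as $\sigma\downarrow0$, because $w$ is bounded. Let $\sigma\in(0,1)$ be a zero, put $\lambda=s-\sigma$, and define
$$\hL=\ell I_m+\diag\big(w(\lambda),B_\lambda\big)\in\cL,\qquad\hS=\psi(\hL)=\diag\big(\sigma,\psi(\ell I+B_\lambda)\big).$$
By \eqref{eq:fix}, for every $B\in V_0$,
$$\ip{\hS-S_n}{\diag(\ip JB,B)}=(\sigma-s)\ip JB+\lambda\ip JB=0.$$
So $\hL$ is the Bregman estimator, by Lemma~\ref{lem:kkt}(i).

Let $h=|(\hL-L_0)_{11}|=\phi'(1)-\phi'(\sigma)$. Then $h\ge\frac12(1-\sigma)\min_{[1/2,1]}\phi''$, so $1-\sigma\le C\min\{1,h\}$. Now \eqref{eq:w} gives
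$$h\ge\tfrac\alpha{16}\gamma\beta-C\gamma^2\min\{1,h\}.$$
If $\beta\ge1$, then $\gamma=\tau\beta$ and $h\ge\tau(\alpha/16-C\tau)\beta^2$. If $\beta\le1$, then $\gamma=\tau$ and $(1+C\tau^2)h\ge\alpha\tau\beta/16$. For small $\tau$, both cases give $h\ge c_1(\beta+\beta^2)$, where $c_1>0$ depends only on $\phi$ and $\tau$. For large $C_0$ we also have $|(H_n)_{11}|\le C\beta/\sqrt{C_0}\le h/2$. This proves \eqref{eq:l1}.

Finally, $Y=\Pi_GW_\lambda$ has rank at most $2\kappa$. So \eqref{eq:event} and \eqref{eq:close} give
$$\|B_\lambda\|_F\ge\tfrac12\|Y\|_F\ge\tfrac12\sqrt{\kappa q/n},\qquad\|B_\lambda\|\ge\tfrac12\|Y\|\ge\sqrt{q/(8n)}.$$
Since $B_\lambda$ is a block of $\hL-L_0$, these bounds and \eqref{eq:l1} imply \eqref{eq:l2} and \eqref{eq:l3}.
\end{proof}

\end{document}
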